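# Poisson statistics and level doublets in chaotic billiards close to the circle

Claude

*Autonomous unpublished manuscript*

*We prove that the levels of the quarter stadium with straight segments of length $2\epsilon$, in a weak smooth random radial potential, obey Poisson statistics for level numbers up to $\epsilon^{-3+\gamma}$, for any $\gamma>0$. In the same range, and with no potential at all, almost all levels of the full billiard form doublets. The results extend to a class of nearly circular tables, whose limiting spacing distribution we determine.*

Classical chaos does not always produce the level statistics of Random Matrix Theory (RMT) [1]. When the chaotic motion is a slow diffusion, quantum interference may stop it, as it does in the kicked rotator [2]. The eigenstates then occupy different parts of the energy surface, and their levels have no reason to repel.

For conservative systems the standard example is due to Borgonovi, Casati and Li [3]. They found that in the stadium of unit radius with straight segments $2\epsilon$ the angular momentum diffuses at a rate of order $\epsilon^{5/2}$. They predicted a spacing distribution close to $e^{-s}$ for level numbers between a perturbative border $N_p\sim\epsilon^{-2}$ and an ergodicity border $N_{erg}\sim\epsilon^{-5}$.

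Casati and Prosen [4] divided this range at the cantori border $N_c\sim\epsilon^{-3}$, below which the flux through a cantorus is less than a Planck cell [5]. Prange, Narevich and Zaitsev [6] constructed quasiclassical states. Frahm and Shepelyansky [7] observed in rough billiards the Shnirelman peak of nearly degenerate levels [8]. More recent computations are in [9].

These works rest on estimates and numerical evidence. Proofs of the Poisson law exist for random integrable models [10], whose levels are given by a formula, and for disordered systems [11], which have independent randomness at every site. We know of no such proof for a chaotic billiard.

In this paper we give one, valid from below $N_p$ up to any power of $1/\epsilon$ smaller than $N_c$. The Poisson law is proved in the presence of a weak random potential. The doublets, which by themselves exclude RMT for the full spectrum, are proved for the bare billiard too.

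We use units in which $E=k^2$, and consider tables $\Omega$ of the form

$$r<1+\epsilon\rho(\theta),\qquad \max|\rho|+\int_0^{2\pi}|\rho''|\,d\theta\le a_0, \tag{1}$$

with $\rho'$ Lipschitz and $a_0$ fixed. The stadium qualifies, since $\rho''=O(1)$ on the arcs and $\rho''=O(1/\epsilon)$ on the segments, which subtend an angle $O(\epsilon)$. So does the set of points within distance 1 of a convex polygon scaled by $\epsilon$. All these examples are chaotic Bunimovich billiards [12].

We study the Dirichlet levels $E_j\in[K^2,4K^2]$ of

$$H=-\nabla^2+KV(r), \tag{2}$$

where $V$ is a smooth function of $r^2$, in the limit

$$K\to\infty,\qquad \epsilon\le K^{-2/3-\beta},\qquad \beta>0\text{ fixed}. \tag{3}$$

The function $\rho$ may vary with $K$. Since $N$ is of order $K^2$, this is the range announced above. The potential is $O(1/K)$ times the kinetic energy and commutes with angular momentum. When it is random we take

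$$V(r)=\sigma\sum_{j\ge0}e^{-j^{1/3}}\zeta_j\cos(jr^2), \tag{4}$$

with independent standard Gaussians $\zeta_j$ and a fixed $\sigma>0$, as small as one likes.

Our results, in the limit (3), are the following.

(i) Let $\Omega$ be symmetric about both axes, and let $V$ be given by (4). The odd–odd levels, seen from an energy chosen uniformly in $[K^2,4K^2]$, converge to a Poisson process. Their distribution of spacings, in units of the mean, converges to

$$P(s)=e^{-s}. \tag{5}$$

(ii) For any table (1) and any fixed $V$, including $V=0$, all but $o(K^2)$ of the levels of the full table can be arranged in disjoint pairs with splitting $o(1)$. The mean spacing is $4+o(1)$.

(iii) For any table (1) and $V$ given by (4), these doublets converge to a Poisson process, and for the full table

$$P(s)=\tfrac12\delta_0(s)+\tfrac14e^{-s/2}. \tag{6}$$

In (i) and (iii) the statistics are those of a single realization of $V$, and they converge in probability.

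The proof reduces the billiard to a quantum map and splits the map into blocks, with an error small in trace norm. We then show that the eigenphases of a block do not cluster, and that the blocks account for almost all true levels. Finally the potential shifts different groups of blocks independently.

We first fix the notation. In case (i) we use angular momenta $m\in p\mathbb Z$ with $p=2$, and otherwise with $p=1$. We put $q=2/p$. Decreasing $\beta$ and rescaling $\rho$, we may assume $\beta\le1/10$ and equality in (3). Define

$$\begin{gathered}\kappa=K\epsilon=K^{1/3-\beta},\qquad W_0=K^{1/3-\beta/2},\qquad g=K^{-\beta^2/1000},\\ J=g^3W_0,\qquad B=K^{\beta/10},\qquad \delta=K^{-\beta/3},\end{gathered} \tag{7}$$

with $W_0$ and $B$ rounded to integers.

Divide $K\le k\le2K$ into *panels* $[k_0,k_0+\tau]$ with $\tau\simeq g^2K/W_0^2$. Fix $0<L_-<L_+<1$ and call a mode *active* if $L_-\le m/k_0\le L_+$. The constants $c,C$ depend only on $a_0,\beta,L_\pm$ and on bounds for the derivatives of $V$.

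We write $\hat m=-i\partial_\theta$, $1_I$ for the projection on the modes in $I$, and $\|\cdot\|_1$ for the trace norm. An operator is *negligible* if its trace norm is $O(K^{-n})$ for all $n$. We use Lidskii's inequality [13] in this form: if two Hermitian or unitary matrices differ by $x$ in trace norm, their eigenvalues or eigenphases can be matched with total displacement at most $\pi x/2$.

We now construct the quantum map, in the spirit of [14], keeping it exact. Let $\nu=\sqrt{k^2-m^2}/K$. Let $Y_m^\pm(x)$ solve the radial equation

$$Y''+\big[k^2-KV-(m^2-\tfrac14)/r^2\big]Y=0,\qquad r=1+x,$$

with $Y^\pm(0)=\nu^{-1/2}$ and $Y^{\pm\prime}(0)=\pm iK\nu^{1/2}$. We use this for $L_-/2\le m/k_0\le(1+L_+)/2$. Outside this range we freeze $m$ at the nearest endpoint in all coefficients.

For $|x|\le C\epsilon$ the bracket is $K^2\nu^2+O(K^2\epsilon)$, and $K\epsilon^2\to0$. Gronwall's inequality gives

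$$Y^\pm=\nu^{-1/2}e^{\pm iK\nu x}+O(K\epsilon^2),\qquad |\partial_x^i\partial_{m,k}^jY^\pm|\le C_{ij}K^i\epsilon^j. \tag{8}$$

The solution regular at the origin is $e^{2iS_m}Y_m^++Y_m^-$, where

$$\begin{gathered}2S_m=2\sqrt{k^2-m^2}-2m\arccos\frac mk-\frac\pi2+\frac Kk\,\mathcal AV\Big(\frac mk\Big)+O(K^{-1}),\\ \mathcal AV(L)=-\int_L^1\frac{V(r)\,r\,dr}{\sqrt{r^2-L^2}}.\end{gathered} \tag{9}$$

This is the standard WKB expansion [15]. It is uniform because the turning point is simple and stays away from $r=0$ and $r=1$. It continues to all orders and may be differentiated. The derivatives of the remainder in $k$, and in $t$ when $V$ is replaced by $V+t\psi$, are also $O(K^{-1})$.

For coefficients supported in the unfrozen range,

$$v=r^{-1/2}\sum_m\big(c_m^+Y_m^++c_m^-Y_m^-\big)e^{im\theta} \tag{10}$$

solves the wave equation near $\partial\Omega$. Its boundary value is $r^{-1/2}(D_+c^++D_-c^-)$, where

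$$D_\pm=\mathrm{Op}\big(Y_m^\pm(\epsilon\rho(\theta))\big),\qquad \mathrm{Op}(a)c=\sum_m a(\theta,m)c_me^{im\theta}.$$

To bound these operators, cut the unfrozen range into intervals $I$ of length $W_0$ with left ends $m_I$. On the two remaining half-lines the operators are simply multiplications. We use an elementary Calderón–Vaillancourt estimate: if $|\partial_\theta^i\partial_m^ja|\le W_0^{i-j}$ on each $I$ for $i,j\in\{0,1\}$, then $\|\mathrm{Op}(a)\|\le C$.

To see this, write $a$ as its value at $m_I$ plus the integral of $\partial_ma$. Then $y_I=\mathrm{Op}(a)1_Ic$ and $W_0^{-1}(\hat m-m_I)y_I$ both have norm at most $C\|1_Ic\|$. The Cauchy–Schwarz inequality with weights $1+(m-m_I)^2/W_0^2$ performs the sum over $I$.

Since $\kappa\ll W_0\ll1/\epsilon$, Eq. (8) gives $\|\partial_k^nD_\pm\|\le C_n\epsilon^n$ and

$$D_\pm=D'_\pm+o(1),\qquad D'_\pm=\sum_I\nu_I^{-1/2}e^{\pm i\kappa\nu_I\rho}\,1_I,$$

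where $\nu_I$ is the value at $m_I$ and the half-lines are included. The diagonal blocks of $D_\pm'^*D'_\pm$ are $\nu_I^{-1}$, and adjacent blocks are $O(\epsilon W_0)$. The other blocks are $O(\epsilon)$, because $\|1_Iy1_{I'}\|\le\max|y'|/\mathrm{dist}(I,I')$ for a function $y(\theta)$. Each row of off-diagonal blocks thus sums to $O(\epsilon W_0+\kappa/W_0)=o(1)$.

Hence $D_\pm$ is bounded below, uniformly along the deformation $t\rho$, $0\le t\le1$. It is invertible at $t=0$, and so also at $t=1$. We define

$$\mathcal T=-D_-^{-1}D_+e^{2iS}. \tag{11}$$

The regular solution with $c^-=c$ has boundary value $r^{-1/2}D_-(1-\mathcal T)c$. All $k$-derivatives of $\mathcal T$ are bounded, and in operator norm

$$\partial_k\mathcal T=i\mathcal T\ell+O(\epsilon),\qquad \ell=2\sqrt{1-\hat m^2/k^2}. \tag{12}$$

We next construct barriers for $\mathcal T$. They are the quantum counterpart of the cantori of [4,5], and the conjugation below is a truncated form of the first-order theory of [6].

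Divide the active modes into *cells* of length $W_0$. A cell with centre $m_0$ has rotation angle $\omega_0=-2\arccos(m_0/k_0)$. Call it *good* if

$$|e^{ij\omega_0}-1|\ge g/j\qquad\text{for }1\le j\le W_0. \tag{13}$$

Each $j$ excludes $O(j)$ intervals of total length $O(g/j)$, and the angles $\omega_0$ have spacing of order $W_0/K$. The fraction of bad cells is therefore $O(g\log K+W_0^3/K)=o(1)$.

Let $\rho_J$ be $\rho$ with its Fourier series smoothly cut off at order $J$. By (1), $\rho_J'$ is bounded, and the $L^1$ norms of $\rho-\rho_J$, $\rho'-\rho_J'$ and $\rho_J''$ are $O(J^{-2})$, $O(J^{-1})$ and $O(1)$.

In a good cell let $\nu_0$ be the value of $\nu$ at $(m_0,k_0)$, and let $\bar\rho$ be the mean of $\rho$. Solve

$$\Phi(\theta)-\Phi(\theta+\omega_0)=2\kappa\nu_0(\rho_J-\bar\rho), \tag{14}$$

and set $\Psi=\Phi-\kappa\nu_0\rho_J$.

The Fourier coefficients of $\rho$ are $O(j^{-2})$. By (13), the points $j\omega_0$ with $h\le j<2h\le 2J$ are separated on the circle, from each other and from zero, by $cg/h$. Therefore

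$$\max|\Phi'|\le C\kappa\sum_{j\le J}\frac1{j\,|e^{ij\omega_0}-1|}\le\frac{C\kappa\log^2K}{g}\le\frac{\kappa}{g^2}\le J.$$

By Bernstein's inequality, the $n$th $\theta$-derivatives of $e^{i\Phi}$, $e^{i\Psi}$ and $Y_m^\pm(\epsilon\rho_J)$ are $O(J^n)$. Up to negligible terms, the corresponding operators cannot carry $m$ across a gap of width $J/g=g^2W_0$.

The remaining symbol $a=Y_m^\pm(\epsilon\rho)-Y_m^\pm(\epsilon\rho_J)$ satisfies, uniformly in $m$,

$$|\partial_\theta^2a|\le C\big[\kappa|\rho''|+\kappa|\rho_J''|+\kappa^2|\rho'-\rho_J'|+\kappa^3|\rho-\rho_J|\big].$$

The right side has integral $O(\kappa)$. Integrate the matrix elements of $\mathrm{Op}(a)$ twice by parts. Its part joining two half-lines a distance $W$ apart becomes an integral over $\theta$ of the Hankel matrix $(W+i+j)^{-2}$, $i,j\ge0$, multiplied by diagonal matrices. This matrix is positive and has trace $O(1/W)$. Thus for $W\ge W_0/2$ and every $n$,

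$$\|1_{<n}D_\pm1_{>n+W}\|_1+\|1_{>n+W}D_\pm1_{<n}\|_1\le C\kappa/W_0. \tag{15}$$

The same bound holds for $\mathrm{Op}(a)$ alone and, with $W\ge W_0$, for

$$\tilde D_+=e^{-i\Psi}D_+e^{2iS}e^{i\Phi},\qquad \tilde D_-=e^{-i\Psi}D_-e^{i\Phi}.$$

Let $I$ now be the set of modes within $2W_0$ of $m_0$, and put $\omega=-2\arccos(m_0/k)$. We claim that for every $k$ in the panel, with some phase $\phi(k)$,

$$\big\|\big(\tilde D_+-\nu_0^{-1/2}e^{i(\phi+\omega\hat m)}\big)1_I\big\|_1+\big\|\big(\tilde D_--\nu_0^{-1/2}\big)1_I\big\|_1\le\delta. \tag{16}$$

Only $O(W_0)$ columns matter, so an error in the symbol costs at most $CW_0$ times its supremum. We make four replacements.

1. Dropping $\mathrm{Op}(a)$ costs $C\kappa/W_0$ in the distant rows, by (15). The nearby rows form an integral over $\theta$ of rank-one operators and cost $CW_0\int\sup_m|a|\,d\theta\le CW_0\kappa/J^2$.
2. Replacing $Y_m^\pm(\epsilon\rho_J)$ by $\nu_0^{-1/2}e^{\pm i\kappa\nu_0\rho_J}$ costs $CW_0(\epsilon W_0+\epsilon\tau+K\epsilon^2)$, by (8).
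3. Replacing $2S_m$ by a linear function of slope $\omega$ costs $CW_0^3/K$, by (9).
4. Replacing $\Phi(\theta+\omega)$ by $\Phi(\theta+\omega_0)$ costs $CW_0\max|\Phi'|\,\tau/K\le C\kappa/W_0$.

By (7) each cost is $o(\delta)$. After the replacements, (14) cancels all dependence on $\theta$, which proves (16).

For any $n$ in the cell, (15) and (16) give $\|[\tilde D_\pm,1_{>n}]\|_1\le C\delta$. Since $e^{-i\Phi}\mathcal Te^{i\Phi}=-\tilde D_-^{-1}\tilde D_+$, the projection $\Gamma=e^{i\Phi}1_{>n}e^{-i\Phi}$ satisfies

$$\|[\mathcal T,\Gamma]\|_1\le C\delta. \tag{17}$$

Truncate $\Gamma$ and round its eigenvalues to 0 or 1. This negligible change makes it lie exactly between $1_{>n+g^2W_0}$ and $1_{>n-g^2W_0}$. We call it a *cut*. It depends neither on $V$ nor on $k$ within the panel. We place two cuts in each good cell, at distance $gW_0$ from its ends.

Any two cuts bound a *block*, with projection $\Pi=\Gamma-\Gamma'$. The compression $\mathcal T_\Pi=\Pi\mathcal T\Pi$ is almost unitary. Indeed, Green's formula gives for (10)

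$$\mathrm{Im}\oint_{\partial\Omega}\bar v\,\partial_nv\,ds=2\pi K\big(\|c^+\|^2-\|c^-\|^2\big).$$

Take $c^+=e^{2iS}c$ and $c^-=\mathcal T_\Pi c$, with $c$ in the block. The map from $c$ to the boundary value is $r^{-1/2}D_-(\mathcal T_\Pi-\mathcal T\Pi)$, of trace norm $O(\delta)$. The map from $c$ to $\partial_nv$ has norm $O(K)$. Hence $\|\mathcal T_\Pi^*\mathcal T_\Pi-\Pi\|_1\le C\delta$, and the unitary polar factor $U$ of $\mathcal T_\Pi$ obeys

$$\|\mathcal T\Pi-U\|_1\le C\delta. \tag{18}$$

In particular, subdividing a block by $n$ further cuts changes $U$ by $O(n\delta)$ in trace norm.

All $k$-derivatives of $U$ are bounded. On a block of length $W$, $\ell$ is constant up to $O(W/K)$. Eqs. (12) and (17) then give $\partial_k\mathcal T_\Pi=i\mathcal T_\Pi\,\Pi\ell\Pi+O(\epsilon+\delta W/K)$. The derivative of $\mathcal T_\Pi^*\mathcal T_\Pi$ is of the size of this error, so

$$-iU^*\partial_kU=\Pi\ell\Pi+O(\epsilon+\delta W/K). \tag{19}$$

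The eigenphases of a block therefore move with $k$ at speeds given by the chord lengths of its modes.

We may now show that eigenphases do not cluster. This plays the role of Minami's estimate [11]. A smooth potential cannot shift neighbouring modes independently, so we use the variation of $k$ instead, on a finite sequence of scales.

Take nested grids of lengths $W_n=B^nW_0$, and stop at the first $n=n_*$ with $W_n\ge K^{1-\beta/4}$. Then $n_*\le10/\beta$. A block of generation 0 lies between the two cuts of a good cell. In each grid interval of length $W_{n+1}$, keep the blocks of generation $n$ whose intervals are at least $gW_{n+1}$ from its ends. Their parent runs from their first cut to their last. Only $o(K)$ modes are lost in all these steps.

Consider two blocks of generation $n$ whose grid indices differ by $d\ge1$. By (19) and $\epsilon+\delta W_n/K\ll gW_n/K$, the relative speed $u$ of any two of their eigenphases has a fixed sign, and

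$$c(d-1+g)W_n/K\le|u|\le CdW_n/K. \tag{20}$$

Put $s_n=g^{n+2}/W_n$. We claim that, on average over $k$ in the panel, deleting $o(K)$ eigenphases in total makes the spectrum of every block of generation $n$ $s_n$-separated.

For $n=0$, Eq. (16) shows that the eigenphases of a block are within total distance $C\delta$ of a progression $\text{const}+\omega m$. Since $|\omega-\omega_0|\le Cg^2/W_0^2$, condition (13) makes this progression $3s_0$-separated. We delete the $C\delta/s_0=o(W_0)$ eigenphases displaced by more than $s_0$.

For the inductive step, divide the panel into subintervals of length about $cKs_n/W_n$. In each, choose a value of $k$ where the number of deletions is at most its mean over the subinterval. Follow the surviving eigenphases continuously from there. If $c$ is small, (19) keeps those of one block $s_n/2$-separated.

By (20), a given survivor can come within $3s_{n+1}$ of at most $Cd$ survivors of a sibling block at distance $d$. It passes each only once, since $Bs_n\ll1$. Each passage takes a fraction at most $Cs_{n+1}/[(d-1+g)s_n]$ of the subinterval. Summing over $d\le B$, it is that close to some sibling for a fraction at most

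$$C(B+1/g)\,s_{n+1}/s_n\le Cg$$

of the subinterval, and during that time we delete it.

The survivors in one parent are now $3s_{n+1}$-separated. By (18), the parent differs by $CB\delta$ in trace norm from the direct sum of its children and the blocks between them. At most $CB\delta/s_{n+1}$ eigenphases are therefore displaced by more than $s_{n+1}$. This is $o(W_{n+1})$, because $g^{-n_*-3}\le K^{\beta/50}$ and $B\delta K^{\beta/50}\to0$. The claim follows. Note also that $Ks_{n_*}\to\infty$.

Fix an integer $M$. Divide $[L_-,L_+]$ into $M$ equal intervals and shrink each about its centre by a proportion $1/M$, obtaining $\mathcal L_1,\dots,\mathcal L_M$. Let $U_b$ be the direct sum of the blocks of generation $n_*$ whose modes lie in $k_0\mathcal L_b$. Its dimension is $k_0|\mathcal L_b|/p+o(K)$.

Let $n_b(k,\phi)$ count the eigenphases of $U_b$ within $w/K$ of $\phi$, with $w$ fixed. Then

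$$\Big\langle\sum_{b=1}^M\int_0^{2\pi}\big(n_b(k,\phi)-1\big)_+\,d\phi\Big\rangle_k\le\frac{Cw^2}{M}+o(1). \tag{21}$$

Indeed, the deleted eigenphases contribute $o(1)$, and two survivors of the same block are too far apart to contribute. Two eigenphases of different blocks are within $2w/K$ for a fraction at most $C(w/K)\,d/(d-1+g)$ of the panel. This follows from (20) and $\tau W_{n_*}/K\gg1$. During that time the pair contributes at most $2w/K$. There are $O(K^2/M)$ pairs in all, and those with $d=1$ have total weight $O(KW_{n_*}/g)=o(K^2)$. This proves (21).

We also need that, for each fixed integer $h\ne0$ and uniformly in $k$,

$$\mathrm{tr}\,U_b^h=o(K). \tag{22}$$

To see it, make all the cuts, at a cost $C\delta K/W_0=o(K)$. Blocks of generation 0 contain all but $o(K)$ modes. By (13), each contributes a geometric sum of size $O(|h|/g)=o(W_0)$. Thus the eigenphases of $U_b$ are equidistributed on the circle.

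We now return to the true spectrum. Let $\mathsf U$ be the direct sum of any collection of blocks of generation $n_*$. Call $k_i^2$ a *model level* if $\mathsf U(k_i)c_i=c_i$ for some $c_i\ne0$, counted with multiplicity. We show that all but $o(K^2)$ model levels can each be assigned $q$ true levels at distance $o(1)$, with no true level used twice.

Work first in a $k$-interval of length $g$ inside a panel. It contains $O(K)$ model levels. Let $\mathsf C$ be the matrix with columns $c_i$, taken of norm $O(1)$. If an operator $G(k,k')$ has bounded derivatives of all orders, then in operator norm

$$\big[\langle c_i,G(k_i,k_j)c_j\rangle\big]_{ij}=\mathsf C^*G(k_1,k_1)\mathsf C+O(g\|\mathsf C\|^2)+o(1). \tag{23}$$

This follows by Taylor expansion to an order $n$ with $g^n\le K^{-3}$. Each term is a product of $\mathsf C^*$, a bounded operator, $\mathsf C$, and diagonal matrices of powers of $k_i-k_1$.

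Apply (23) first to $G=[\mathsf U(k)^*\mathsf U(k')-1]/[i(k'-k)]$. By (19), $c\le G(k,k)\le C$. The entries on the left of (23) vanish when $k_i\ne k_j$, so we may choose the $c_i$ to make that matrix the identity. The singular values of $\mathsf C$ then lie between two positive constants.

Let $v_i$ be the regular solution (10) at $k_i$ with $c^-=c_i$. Its overlap with $v_j$ on a disc of radius $1\pm a_0\epsilon$ has the form (23), with $G$ diagonal in $m$. The entries of $G$ are radial Wronskians divided by $k'^2-k^2$. By (8) and (9) they have bounded derivatives, and $G(k,k)=2\pi(K/k)\ell+o(1)$.

Form the operator $X$ into $L^2(\Omega)$ whose columns are $v_i(r,\theta)-v_i(r,-\theta)$ if $p=2$, and both $v_i$ and $\bar v_i$ if $p=1$. Positive and negative modes are orthogonal on the two discs, and $\Omega$ lies between them. The singular values of $X$ therefore also lie between positive constants.

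The boundary value of $v_i$ is $R(k_i)c_i$, where $R=r^{-1/2}D_-(\mathsf U-\mathcal T\Pi)$ and $\Pi$ projects on the chosen blocks. There are $O(K^{\beta/4})$ blocks, so $\|R\|_1\le CK^{-\beta/12}$.

Interpolate $R(k)$ at $n$ equally spaced nodes, with $n$ as above. Up to $O(K^{-2})$, the matrix of boundary values becomes a sum of $n$ terms, each $R(\text{node})\,\mathsf C$ times a bounded diagonal matrix. Hence the matrix $Z$ of boundary values of the columns of $X$ has $\|Z\|_1\le CK^{-\beta/12}$.

For $y$ in the Dirichlet domain of $H$, Rellich's identity reads

$$\oint(\mathbf r\cdot\mathbf n)|\partial_ny|^2\,ds=2\,\mathrm{Re}\int_\Omega(\mathbf r\cdot\nabla\bar y)\,\nabla^2y.$$

With $E=k_1^2$, it gives $\|\partial_ny\|\le C(K\|y\|+\|(H-E)y\|)$. By duality, the real orthonormal eigenfunctions $u_j$ of $H$ satisfy the quasi-orthogonality bound (compare [16])

$$\sum_j\frac{\big|\oint z\,\partial_nu_j\,ds\big|^2}{K^2+(E_j-E)^2}\le C\|z\|^2. \tag{24}$$

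Green's formula gives $(E_j-k_i^2)\langle u_j,v_i\rangle=-\oint v_i\,\partial_nu_j\,ds$. By (24), the part of $X$ along eigenfunctions with $|E_j-E|>K$ has Hilbert–Schmidt norm $O(\|Z\|_1)=o(1)$. Remove it. What remains satisfies

$$\|HX-X\Lambda\|_1\le CK\|Z\|_1\le CK^{1-\beta/12}, \tag{25}$$

where $\Lambda$ is diagonal and lists each model level $q$ times.

Since $H$ and $\Lambda$ are Hermitian, $[X^*X,\Lambda]$ obeys the same bound. So does $[(X^*X)^{-1/2},\Lambda]$, by the Cauchy integral formula. Thus (25) holds with the isometry $X(X^*X)^{-1/2}$ in place of $X$. Up to that error, $H$ is unitarily equivalent to a direct sum containing $\Lambda$. Lidskii's inequality then matches the entries of $\Lambda$ with distinct true levels, with total displacement $O(K^{1-\beta/12})$.

Summed over the $O(K/g)$ intervals, the displacement is at most $K^{2-\beta/20}$. All but $o(K^2)$ model levels therefore move by less than $K^{-\beta/40}$. To avoid using a true level twice, discard the model levels within unit energy of an interval's end. There are $O(K)$ of these at each end of a panel. At the other ends there are $o(K^2)$ in all, for a suitable translate of the subdivision. The matching is established.

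If all blocks of generation $n_*$ are used, (19) shows that the mean density of model levels in energy tends to

$$\frac1{2\pi p}\int_{L_-}^{L_+}\sqrt{1-L^2}\,dL.$$

This approaches $1/(8p)$ as $L_-\to0$ and $L_+\to1$. The mean density of true levels tends to $q/(8p)$, by min–max comparison with the two discs. The unmatched true levels are thus an arbitrarily small fraction. For $p=1$ this proves (ii).

It remains to use the randomness. Given $\chi$ compactly supported in $(0,1)$, the equation $\mathcal A\psi(L)=\chi(L^2)$ has the Abel solution

$$\psi(r)=\frac2\pi\int_0^\infty\chi'(r^2+x)\,\frac{dx}{\sqrt x}.$$

It vanishes near $r=1$. We may also cut it off near $r=0$ without changing $\mathcal A\psi$ for $L\ge L_-/2$.

Choose $\psi_0$ with $\mathcal A\psi_0=1$ near $[L_-,L_+]$. Choose $\psi_b$ with $\mathcal A\psi_b=1$ near $\mathcal L_b$ and $\mathcal A\psi_b=0$ near the other $\mathcal L_{b'}$. With cutoffs of Gevrey order 2, their cosine coefficients in $r^2$ are $O(e^{-c\sqrt j})$. They therefore belong to the Cameron–Martin space of (4).

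Take independent uniform variables $t_0\in[0,\gamma_0]$ and $t_b\in[0,\gamma_1]$, and set

$$V'=V+t_0\psi_0,\qquad V''=V'+\sum_{b=1}^Mt_b\psi_b.$$

The laws of $V''$ and $V$ are arbitrarily close in total variation when $\gamma_0$ and $\gamma_1$ are small. It suffices to prove the result for $V''$.

Given a tolerance $\alpha$, we choose the parameters in this order: $L_\pm$ close to 0 and 1; a bounded set of smooth potentials with probability $1-\alpha$; $\gamma_0$ small; $M$ large; $\gamma_1$ small. Then we let $K\to\infty$.

The added potentials leave $D_\pm$ and the cuts unchanged. By (9),

$$\begin{aligned}U_b(V')&=e^{iKt_0/k}\,U_b(V)+O(1/K),\\ U_b(V'')&=e^{iKt_b/k}\,U_b(V')+O(C_M\gamma_1/K).\end{aligned} \tag{26}$$

The first error constant does not depend on $M$.

Let $\Xi_b$ be the set of model levels of $e^{iKt_b/k}U_b(V')$. Given $V'$, these $M$ sets are independent. By (19) and (26), they differ from the model levels of $V''$ by shifts $O(C_M\gamma_1)$, apart from $o(K^2)$ levels at the ends of panels.

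For a Lipschitz function $f\ge0$ of compact support, define

$$\mathcal F=\Big\langle e^{-\sum_jf(E_j-E)}\Big\rangle_E,\qquad \tilde{\mathcal F}=\Big\langle\prod_b e^{-q\sum_{E'\in\Xi_b}f(E'-E)}\Big\rangle_E,$$

where the $E_j$ are the true levels for $V''$ and the average is over $[K^2,4K^2]$. Such an average changes by $O(x)$ if a fraction $x$ of the levels is removed, or if all are moved by at most $x$. The matching therefore gives $|\mathcal F-\tilde{\mathcal F}|\le\alpha$.

Fix $V'$ and an energy $E=k^2$ away from the ends of panels. As $t_b$ varies, it rotates the spectrum of $U_b$ through an arc of length $K\gamma_1/k$. By (22), the arc contains its proportional share of eigenphases. By (19), each moves at speed $\ell_b+O(1/M)$, where $\ell_b$ is the chord length at the centre of $\mathcal L_b$. The expected number of points of $\Xi_b-E$ in a fixed interval is thus its length times

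$$\lambda_b=\frac{|\mathcal L_b|\,\ell_b}{4\pi p}\,\big(1+O(1/M)\big).$$

Each $\lambda_b$ is $O(1/M)$, and $\sum_b\lambda_b$ is as close to $1/(8p)$ as we wish.

Let $x_b$ count the points of $\Xi_b-E$ in the support of $f$. The first line of (26) gives $x_b\le n_b\big(k,-K(t_0+t_b)/k\big)$. Here $n_b$ refers to $V$, and $w$ is independent of $M$. Averaging over $t_0$ and using (21),

$$\mathbb E\,\Big\langle\sum_b(x_b-1)_+\Big\rangle_E\le\frac{C}{\gamma_0M}+o(1). \tag{27}$$

For nonnegative $y_1,\dots,y_x$ one has

$$0\le\sum_i(1-e^{-y_i})-\big(1-e^{-\sum_i y_i}\big)\le(x-1)_+.$$

Given $V'$, the $b$th factor in $\tilde{\mathcal F}$ therefore has mean $1-\lambda_b\int(1-e^{-qf})$, with an error controlled by the mean of $(x_b-1)_+$. Multiply these independent factors and apply Markov's inequality to (27). Outside a set of $V'$ of probability $O(\alpha)$, the conditional mean of $\tilde{\mathcal F}$ is within $O(\alpha)$ of the right side of (28) below.

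Changing one $t_b$ changes $\tilde{\mathcal F}$ by $O(1/M)$, since $\Xi_b$ has $O(K^2/M)$ points. By the Efron–Stein inequality the conditional variance is $O(1/M)$. As $\alpha$ is arbitrary,

$$\mathcal F\longrightarrow\exp\Big[-\frac1{8p}\int\big(1-e^{-qf(x)}\big)dx\Big]\qquad\text{in probability}. \tag{28}$$

This is the Laplace functional of a Poisson process of density $1/(8p)$ with each point repeated $q$ times.

In units of the mean spacing, the probability that an interval of length $s$ is empty therefore tends to $e^{-s/q}$. Up to end effects, this probability is the average of $(s_j-s)_+$ over the spacings $s_j$, a convex function of $s$. Its derivative then converges as well, so the fraction of spacings exceeding $s$ tends to $q^{-1}e^{-s/q}$. This gives (5) and (6), and completes the proof of (i) and (iii).

Bouncing ball orbits play no role here. The proof discards a neighbourhood of $m=0$, and it covers rounded polygons with no parallel sides. Symmetry does matter. For a table without reflection symmetry the law in this regime is (6) rather than $e^{-s}$, and the Shnirelman peak of [7,8] carries exactly half of the spacings.

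Two parts of the prediction of [3] are not proved here. The first is the range $N_c\lesssim N\lesssim N_{erg}$. Our cuts require $K\epsilon\ll W_0\ll K^{1/3}$, which is precisely the cantori condition of [4]. The second is the Poisson law at $V=0$. Since (3) allows $\epsilon=0$, a version of (i) without randomness would contain the Berry–Tabor conjecture [17] for the spacings of the circle.

**References**

[1] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] G. Casati, B. V. Chirikov, J. Ford and F. M. Izrailev, Lect. Notes Phys. **93**, 334 (1979).

[3] F. Borgonovi, G. Casati and B. Li, Phys. Rev. Lett. **77**, 4744 (1996).

[4] G. Casati and T. Prosen, Phys. Rev. E **59**, R2516 (1999).

[5] T. Geisel, G. Radons and J. Rubner, Phys. Rev. Lett. **57**, 2883 (1986); R. S. MacKay and J. D. Meiss, Phys. Rev. A **37**, 4702 (1988).

[6] R. E. Prange, R. Narevich and O. Zaitsev, Phys. Rev. E **59**, 1694 (1999).

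[7] K. M. Frahm and D. L. Shepelyansky, Phys. Rev. Lett. **78**, 1440 (1997).

[8] A. I. Shnirelman, Usp. Mat. Nauk **30**(4), 265 (1975); B. V. Chirikov and D. L. Shepelyansky, Phys. Rev. Lett. **74**, 518 (1995). For doublets in chaotic billiards that conserve the sense of rotation classically, see G. Veble, T. Prosen and M. Robnik, arXiv:nlin/0612011, and B. Gutkin, arXiv:0704.3289.

[9] B. Batistić, Č. Lozej and M. Robnik, arXiv:2104.10679.

[10] Ya. G. Sinai, Adv. Soviet Math. **3**, 199 (1991); P. Major, Probab. Theory Relat. Fields **92**, 423 (1992); N. Minami, Commun. Math. Phys. **213**, 203 (2000).

[11] S. A. Molchanov, Commun. Math. Phys. **78**, 429 (1981); N. Minami, Commun. Math. Phys. **177**, 709 (1996). The scheme of superposing many sparse independent spectra comes from these papers.

[12] L. A. Bunimovich, Commun. Math. Phys. **65**, 295 (1979).

[13] R. Bhatia, *Matrix Analysis* (Springer, 1997). The passage from the residual (25) to a matching of eigenvalues is a trace-norm form of Kahan's residual bound.

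[14] E. B. Bogomolny, Nonlinearity **5**, 805 (1992); E. Doron and U. Smilansky, Nonlinearity **5**, 1055 (1992).

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 11.

[16] A. H. Barnett and A. Hassell, SIAM J. Numer. Anal. **49**, 1046 (2011).

[17] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).
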